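# A short proof of Descartes' rule for signed valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Tavakolipour proved a Descartes rule for the roots of given sign and valuation of a polynomial over a real closed field with a convex valuation, and showed that the rule is sharp. Their proof uses a reduction theorem for multiplicities over tropical extensions, the Newton–Puiseux theorem, and the completeness of the theory of real closed valued fields. We give a direct proof in three short lemmas. One explicit polynomial attains all the bounds at once, and it also computes the tropical multiplicities.

## 1. The theorem

### Signed valuations

Let $K$ be a real closed field, and write $|a|=\max(a,-a)$. Let $v:K\to\Gamma\cup\{-\infty\}$ be a surjective valuation, where $\Gamma$ is an ordered abelian group of any rank. As in [AGT], we use the max convention:
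$$v(a)=-\infty\iff a=0,\qquad v(ab)=v(a)+v(b),\qquad v(a+b)\le\max(v(a),v(b)).$$
We assume that $v$ is *convex*:
$$|a|\le|b|\ \Longrightarrow\ v(a)\le v(b).\tag{C}$$

The *signed tropical hyperfield* is $H=\{0\}\cup(\{\pm1\}\times\Gamma)$. The element $x=(\varepsilon,\gamma)$ has sign $\varepsilon$, valuation $v(x)=\gamma$ and negative $-x=(-\varepsilon,\gamma)$. We put $v(0)=-\infty$. In a product, signs multiply and valuations add. The sum is multivalued:
$$x\boxplus y=y\boxplus x=\begin{cases}\{x\}&\text{if }v(x)>v(y)\text{ or }x=y,\\ \{z: v(z)\le v(x)\}&\text{if }y=-x.\end{cases}$$

The *signed valuation* of $a\in K^\times$ is $[a]=(\operatorname{sgn}a,v(a))$, and $[0]=0$. It satisfies
$$[ab]=[a][b],\qquad[-a]=-[a],\qquad[a+b]\in[a]\boxplus[b].\tag{M}$$
The last relation is clear if $[a]=-[b]$. If $v(a)>v(b)$ or $[a]=[b]$, then (C) and the valuation axioms give $[a+b]=[a]$. In particular, every positive rational number has signed valuation $[1]$. Also, by (C), each fibre
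$$K_r=\{a\in K:[a]=r\}$$
contains every point lying between two of its points.

For $f=\sum f_kY^k\in K[Y]$, put $[f]=\sum[f_k]Y^k\in H[Y]$, and call $f$ a *lift* of $[f]$. For $f\ne0$, let $N_r(f)$ be the number of roots of $f$ in $K_r$, counted with multiplicity.

### Multiplicities and sign changes

Let $P=\sum_{k=0}^nP_kY^k\in H[Y]$ be nonzero, and let $r\in H$. Write $P\in(Y-r)Q$ if
$$P_k\in Q_{k-1}\boxplus(-rQ_k)\quad\text{for all }k\ge0,\qquad\text{where }Q_{-1}=0.$$
This forces $Q\neq0$ and $\deg Q=\deg P-1$. The Baker–Lorscheid *multiplicity* $\operatorname{mult}_r(P)$ is the largest $m$ for which there is a chain
$$P=Q^{(0)},Q^{(1)},\dots,Q^{(m)}\qquad\text{with}\qquad Q^{(i-1)}\in(Y-r)Q^{(i)}.$$
The remark ending Section 2 checks that this is the definition used in [BL] and [AGT].

Now let $r\ne0$. The *terms of $P$ at $r$* are the elements $P_kr^k$. A term, and its index $k$, are *dominant* if the valuation of that term is maximal. Let $V_r(P)$ be the number of sign changes in the sequence of dominant terms, ordered by index.

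**Theorem.** *Let $P\in H[Y]$ be nonzero.*

1. *For every lift $f$ of $P$ and every $r\in H$,*
$$N_r(f)\le\operatorname{mult}_r(P)\qquad\text{and}\qquad N_r(f)\equiv\operatorname{mult}_r(P)\pmod 2.$$
2. *There is a lift $F$ of $P$ such that $N_r(F)=\operatorname{mult}_r(P)$ for all $r\in H$ simultaneously, and all nonzero roots of $F$ in $K$ are simple.*
3. *For every $r\ne0$, we have $\operatorname{mult}_r(P)=V_r(P)$.*

Parts 1 and 2 contain the whole of "Descartes' rule for signed valuations" [AGT, Theorem 7.8]. We do not need its hypothesis $\Gamma\ne0$.

### Previous results

For the trivial valuation on $\mathbb R$, part 3 is due to Baker and Lorscheid [BL]. Part 1 is then Descartes' rule, and its sharpness is due to Grabiner [Gr]. The inequality in part 1 holds for any morphism from a field to a hyperfield [BL, Proposition B].

Gunn [G1] proved parts 1 and 3 in rank one. He also proved a weak form of part 2 over Hahn series, in which only the leading terms of the roots are known to be real. Part 3 in arbitrary rank was obtained independently in [G2] and [AGT], from a general theorem on tropical extensions.

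The full rule, including sharpness, is due to Akian, Gaubert and Tavakolipour [AGT]. Theirs is the only proof of it that I know. It has three stages.

- They prove part 3 by lifting factorizations from the hyperfield of signs and applying [BL, Theorem C].
- They prove parity and sharpness over real Puiseux series. This uses the Newton–Puiseux theorem, the classical Descartes rule, and Viro's method over a second field of convergent series, whose parameter is then specialized.
- They encode these statements in first-order logic and transfer them to $K$ by a completeness theorem [AGS], which rests on Denef–Pas quantifier elimination.

### What is new

The contribution is a proof that needs none of these three stages. We write down a lift $F$ and verify, directly in $K$, the cycle of inequalities
$$V_r(P)\le N_r(F)\le\operatorname{mult}_r(P)\le V_r(P).$$
This proves parts 2 and 3 together. The first inequality comes from a finite geometric sum whose constants do not depend on $K$, $P$, $r$ or the degree. Thus there is no limit to take and nothing to transfer. No factorization over $H$ has to be constructed by hand, because the roots of $F$ supply them.

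The proof uses only two textbook facts about real closed fields [BCR, §1.2].

- **(R1)** Polynomials over $K$ have the intermediate value property. In particular, positive elements have positive $m$-th roots for all $m\geq 1$.
- **(R2)** Every nonzero polynomial over $K$ is a product of a constant, factors $Y-a$, and factors $Y^2+aY+c$ with $a^2<4c$.

The ingredients have precedents. Lemma 1 is the classical argument of Segner and Gauss [Ga], and hyperfield versions appear in [BL, G1]. The lift in Lemma 2 has the same shape as the Viro polynomial of [AGT]. Using weights $q^{-k^2}$ to make each term in turn outweigh the others goes back to Hardy [Ha], and underlies Grabiner's construction [Gr]; see also [FNS]. The multiplicative section is standard [AGS]. Finally, Gunn [G1, §3] remarked that a lifting theorem could in principle yield part 3.

## 2. Proof

**Lemma 1 (division loses a sign change).** *If $P\ne0$, $r\ne0$ and $P\in(Y-r)Q$, then $V_r(P)\ge V_r(Q)+1$.*

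*Proof.* Put $p_k=P_kr^k$ and $q_k=Q_kr^{k+1}$, so that
$$p_k\in q_{k-1}\boxplus(-q_k).$$
Let $\mu=\max_kv(q_k)$. Then $v(p_k)\le\mu$ for all $k$. The subsequence of those $q_k$ with valuation $\mu$ splits into $V_r(Q)+1$ maximal runs of constant sign.

If $q_k$ begins a run, then $v(q_{k-1})<\mu$ or $q_{k-1}=-q_k$. In both cases $p_k=-q_k$. If $q_\ell$ ends the last run, then $v(q_{\ell+1})<\mu$, so $p_{\ell+1}=q_\ell$.

We have found $V_r(Q)+2$ terms of $P$ with alternating signs. They have valuation $\mu$, so they are dominant. ∎

We next construct the lift. By (R1), the multiplicative group $K_{>0}$ is divisible, and hence so is $\Gamma$. Both groups are ordered, hence torsion-free. So $v:K_{>0}\to\Gamma$ is a surjective linear map of $\mathbb Q$-vector spaces, and it has a linear section $\gamma\mapsto t^\gamma$. Define $\tau:H\to K$ by
$$\tau(\varepsilon,\gamma)=\varepsilon t^\gamma,\qquad\tau(0)=0.$$
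Then $\tau$ is multiplicative, $[\tau(x)]=x$, and
$$v(x)\le v(y)\ \Longrightarrow\ |\tau(x)|\le|\tau(y)|.\tag{T}$$
Indeed, equal valuations give equal absolute values, and the case $v(x)<v(y)$ follows from (C).

**Lemma 2 (the explicit lift).** *For $P\ne0$, the polynomial*
$$\boxed{\,F(Y)=\sum_{k=0}^n3^{-k^2}\,\tau(P_k)\,Y^k\,}$$
*is a lift of $P$ with at least $V_r(P)$ distinct roots in $K_r$, for every $r\ne0$.*

*Proof.* Positive rational factors do not change signed valuations. So $[F]=P$, and the points $x_j=9^j\tau(r)$, for $0\le j\le n$, form a strictly monotone sequence in $K_r$. Completing the square in the exponent gives
$$F(x_j)=3^{j^2}\sum_{k=0}^n3^{-(k-j)^2}\,\tau(P_kr^k).$$
Let $j$ be a dominant index. By (T), $|\tau(P_kr^k)|\le|\tau(P_jr^j)|$ for all $k$. Moreover,
$$\sum_{\substack{0\le k\le n\\k\ne j}}3^{-(k-j)^2}\le2\sum_{d=1}^n3^{-d}<1.$$
So the summand $k=j$ outweighs all the others together, and $F(x_j)$ has the sign of $P_jr^j$.

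As $j$ runs through the dominant indices, $F(x_j)$ therefore changes sign $V_r(P)$ times. By (R1), each change gives a root strictly between the two corresponding points. These roots are distinct and lie in $K_r$. ∎

**Lemma 3 (parity).** *If $f\in K[Y]$ is nonzero and $r\ne0$, then $N_r(f)\equiv V_r([f])\pmod2$.*

*Proof.* We start with the following form of Gauss's lemma, for nonzero $g,h\in K[Y]$.

> **(G)** The first dominant term of $[gh]$ at $r$ is the product of the first dominant terms of $[g]$ and $[h]$, and its index is the sum of their indices. The same holds for the last dominant terms.

To see this, choose $b\in K_r$. The term of index $k$ of $[gh]$ is the signed valuation of
$$\sum_{i+j=k}(g_ib^i)(h_jb^j).$$
Among all pairs $(i,j)$, the products of maximal valuation are those with $i$ dominant for $[g]$ and $j$ dominant for $[h]$. Let $i_0,j_0$ be the first dominant indices. The sum contains no such product if $k<i_0+j_0$, and exactly one if $k=i_0+j_0$. This proves (G) for the first terms, and the argument for the last terms is symmetric.

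Now $(-1)^{V_r([f])}$ is the product of the signs of the first and last dominant terms. By (G), it is multiplicative in $f$. So is $(-1)^{N_r(f)}$. By (R2), it suffices to check three cases.

- If $f$ is constant, both counts are $0$.
- If $f=Y-a$, the terms are $-[a]$ and $r$. Both counts are $1$ if $[a]=r$, and both are $0$ otherwise.
- If $f=Y^2+aY+c$ with $a^2<4c$, then $N_r(f)=0$. The terms are $[c]$, $[a]r$ and $r^2$, and the outer two are positive. By (C), $2v([a]r)\le v([c])+v(r^2)$, so the middle term is dominant only if all three are. Hence the first and last dominant terms are positive, and $V_r([f])$ is even. ∎

**Proof of the Theorem.** For $r=0$, the relation $P\in(Y-r)Q$ says that $P_k=Q_{k-1}$ for all $k$. So $\operatorname{mult}_0(P)=\min\{k:P_k\ne0\}$, and this equals $N_0(f)$ for every lift $f$.

Let $r\ne0$, and let $f$ be any lift of $P$. If $f=(Y-b)g$ with $b\in K_r$, then $[f]\in(Y-r)[g]$ by (M). Removing the roots in $K_r$ one at a time thus gives a chain of length $N_r(f)$. By Lemma 1, every chain has length at most $V_r(P)$. Hence
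$$N_r(f)\le\operatorname{mult}_r(P)\le V_r(P).\tag{$*$}$$

Apply $(*)$ to the lift $F$ of Lemma 2, which does not depend on $r$. Since $F$ has at least $V_r(P)$ distinct roots in $K_r$, both inequalities are equalities and these roots are simple. This proves parts 2 and 3. Part 1 follows from $(*)$, part 3 and Lemma 3. ∎

**Remark (agreement of definitions).** In [AGT], $H$ is written $\mathbb S_{\max}^\vee$, and $P\in(Y-r)Q$ is written $P\,\nabla\,(Y\ominus r)Q$. There, as in [BL], the multiplicity is defined recursively. It is $0$ if $r$ is not a root of $P$, and otherwise it is $1+\max_Q\operatorname{mult}_r(Q)$, taken over all quotients $Q$.

This agrees with the definition by chains provided that $r$ is a root exactly when a quotient exists. For $r=0$, both conditions say $P_0=0$. For $r\ne0$, being a root means that two dominant terms have opposite signs, that is, $V_r(P)\ge1$. By part 3, this holds exactly when a quotient exists.

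The definition in [AGT] also allows multiplication by a nonzero scalar at each step. Such a scalar can be absorbed into the quotient.

## 3. A by-product: the factorization theorem

Let $\Gamma$ be any divisible ordered group. The field of real Hahn series with exponents in $\Gamma$ is real closed, and its natural valuation is convex with value group $\Gamma$ [Ri]. So the Theorem applies to every nonzero $P\in H[Y]$. For instance, part 2 gives $\sum_r\operatorname{mult}_r(P)\le\deg P$ at once.

It also gives a short proof of the factorization theorem [AGT, Theorem 6.3]. That theorem concerns the symmetrized tropical semiring $\mathbb S_{\max}$. This semiring consists of $H$ together with one *balanced* element of each valuation in $\Gamma$. For $r\in H\setminus\{0\}$, write $r^\circ$ for the balanced element of valuation $v(r)$. The element $0$ is neutral for sums and absorbing for products. For nonzero elements the rules are as follows.

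- In a product, valuations add. The product is balanced if some factor is, and otherwise it is computed in $H$.
- A sum $\oplus$ has the maximal valuation of its summands. It equals $x\in H$ if all summands of maximal valuation equal $x$, and otherwise it is balanced.

We write $y\ominus x$ for $y\oplus(-x)$.

**Corollary.** *Suppose that $P\in H[Y]$ has degree $n$ and has $n$ roots $r_1,\dots,r_n$, counted with multiplicity. Then*
$$\bigoplus_{k=0}^nP_ky^k=P_n\prod_{i=1}^n(y\ominus r_i)\qquad\text{for all }y\in\mathbb S_{\max}.$$

*Proof.* By part 2, $P$ has a lift $F=F_n\prod_i(Y-b_i)$ with $[b_i]=r_i$. Comparing constant coefficients settles the case $y=0$.

Otherwise $y=r$ or $y=r^\circ$ for some $r\in H\setminus\{0\}$. The last dominant term of $Y-r_i$ at $r$ is $z_i=r$ if $v(r_i)\le v(r)$, and $z_i=-r_i$ otherwise. By (G), the last dominant term of $P$ is $z=P_nz_1\cdots z_n$, and its index is $d=\#\{i:v(r_i)\le v(r)\}$.

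Each side of the identity is therefore $z$ or $z^\circ$, and it remains to see that the two sides are balanced in the same cases. If $y=r^\circ$, each side is balanced exactly when $d>0$. If $y=r$, the left side is balanced exactly when $V_r(P)\ge1$, and the right side exactly when $r$ is one of the $r_i$. These conditions are equivalent by part 3. ∎

The general theorems of [AGT] and [G2] on tropical extensions of other semiring systems and idylls are neither used nor reproved here.

## References

- **[AGT]** M. Akian, S. Gaubert, H. Tavakolipour, *Factorization of polynomials over the symmetrized tropical semiring and Descartes' rule of sign over ordered valued fields*, arXiv:2301.05483. Numbering refers to the arXiv version.
- **[AGS]** X. Allamigeon, S. Gaubert, M. Skomra, *Tropical spectrahedra*, Discrete Comput. Geom. 63 (2020), 507–548.
- **[BL]** M. Baker, O. Lorscheid, *Descartes' rule of signs, Newton polygons, and polynomials over hyperfields*, J. Algebra 569 (2021), 416–441; arXiv:1811.04966.
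- **[BCR]** J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- **[FNS]** J. Forsgård, D. Novikov, B. Shapiro, *A tropical analog of Descartes' rule of signs*, Int. Math. Res. Not. 2017, no. 12, 3726–3750.
- **[Ga]** C. F. Gauss, *Beweis eines algebraischen Lehrsatzes*, J. Reine Angew. Math. 3 (1828), 1–4.
- **[Gr]** D. J. Grabiner, *Descartes' rule of signs: another construction*, Amer. Math. Monthly 106 (1999), 854–856.
- **[G1]** T. Gunn, *A Newton polygon rule for formally-real valued fields and multiplicities over the signed tropical hyperfield*, arXiv:1911.12274.
- **[G2]** T. Gunn, *Tropical extensions and Baker–Lorscheid multiplicities for idylls*, arXiv:2211.06480.
- **[Ha]** G. H. Hardy, *On the zeroes of a class of integral functions*, Messenger of Math. 34 (1904), 97–101.
- **[Ri]** P. Ribenboim, *Fields: algebraically closed and others*, Manuscripta Math. 75 (1992), 115–150.
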